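# The quasi-Assouad dimension of algebraic self-similar sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^d$ be a self-similar set with algebraic coefficients and virtually abelian rotation group; the second condition is automatic in the plane. With no restriction on overlaps, we prove that
$$\dim_{\mathrm{qA}}K=\dim V+\dim_{\mathrm H}P_VK,$$
where $P_V$ is the projection along an invariant subspace $V$. The subspace $V$ is built from the affine subspaces $W$ which are preserved by a subsystem of growth exponent larger than $\dim W$. This determines exactly which sets in this class satisfy the Fraser–Yu conjecture on the Assouad spectrum. The main step is an exact formula for the exponential growth rate of the number of cylinders meeting at a point.

## 1. Introduction

Let $K\subset\mathbb R^d$ be bounded, and let $N_r(E)$ be the least number of $r$-balls covering $E$. Logarithms are in base 2. The *two-scale branching function* of $K$ is
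$$\beta_K(u,v)=\log\sup_{x\in K}N_{2^{-u}}\bigl(K\cap B(x,2^{-v})\bigr),\qquad 0\le v\le u.$$
It determines the *Assouad spectrum*
$$\dim_{\mathrm A}^\theta K=\limsup_{u\to\infty}\frac{\beta_K(u,\theta u)}{(1-\theta)u}.$$
The *quasi-Assouad dimension* $\dim_{\mathrm{qA}}K$ is the limit of this spectrum as $\theta\nearrow1$. Equivalently, it is the least $\alpha$ such that $\beta_K(u,v)\le\alpha(u-v)+o(u)$; see [8, 16]. Taking an infimum over $x$ instead leads to the *lower spectrum*. Following Banaji, Chen, Rutar and Wang [1], we call $K$ *uniform* if the two branching functions agree up to $o(u)$.

The spectra of arbitrary sets are classified in [1, 16]. For self-similar sets, the lower spectrum always equals $\dim_{\mathrm H}K$, but the Assouad spectrum is poorly understood. Fraser and Yu [10] conjectured that it also equals $\dim_{\mathrm H}K$, or in other words that every self-similar set is uniform; see also [7, Question 17.5.3] and [5, §2.3]. This holds under the weak separation condition. By Shmerkin's theorem [19], it also holds for algebraic systems on the line without exact overlaps [7, Theorem 7.3.1].

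In this paper we compute $\dim_{\mathrm{qA}}K$ for every algebraic self-similar set in the plane, and for a large class in every dimension.

### 1.1. Heavy subspaces and the dimension formula

Let $\Phi$ be a finite set of contracting similarities of $\mathbb R^d$ with attractor $K$. Let $S$ be the semigroup of maps it generates, including the identity. For $g\in S$ write $g(x)=A_gx+b_g$ and $\ell(g)=-\log\|A_g\|$. With $c_0=1+\max_{f\in\Phi}\ell(f)$, set
$$\Lambda_n=\{g\in S:|\ell(g)-n|\le c_0\},\qquad \delta(\Phi)=\limsup_{n\to\infty}\frac{\log\#\Lambda_n}{n}.$$
In the absence of exact overlaps, the *growth exponent* $\delta(\Phi)$ is the similarity dimension. A *subsystem* is a finite non-empty set of contractions in $S$. It is *homogeneous* if its maps share a linear part.

**Definition 1.1.** An affine subspace $W\subset\mathbb R^d$ is *heavy* if there is a subsystem $\Psi$ such that $g(W)=W$ for all $g\in\Psi$ and $\delta(\Psi)>\dim W$.

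Let $\Gamma$ be the group generated by the orthogonal parts of $\Phi$. We call $\Phi$ *admissible* if all its coefficients are algebraic and $\Gamma$ has an abelian subgroup of finite index. The condition on $\Gamma$ holds whenever $d\le2$ or the linear parts commute.

For a linear subspace $V$, let $P_V$ be the orthogonal projection onto $V^\perp$. If $V$ is $\Gamma$-invariant, then $\Phi$ induces a system $\Phi/V$ on $V^\perp$ with attractor $P_VK$.

**Theorem A.** *Let $\Phi$ be admissible and put $V_0=\{0\}$. If $\Phi/V_i$ has a heavy subspace, choose one of least dimension, and let $V_{i+1}$ be the smallest $\Gamma$-invariant subspace containing its direction and $V_i$. This process stops after at most $d$ steps at a subspace $V$, and*
$$\dim_{\mathrm{qA}}K=\dim V+\dim_{\mathrm H}P_VK.$$

In particular, $K$ is uniform if there is no heavy subspace. We will see that this is the case whenever $\dim_{\mathrm H}K<1$. If $\Gamma$ is irreducible, a single heavy subspace forces $\dim_{\mathrm{qA}}K=d$.

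In the plane the formula is especially simple, and it also describes the attainable values.

**Corollary B.** *Let $K\subset\mathbb R^2$ be a self-similar set with algebraic coefficients.*

1. *If there is no heavy line, then $\dim_{\mathrm{qA}}K=\dim_{\mathrm H}K$.*
2. *If there is a heavy line with direction $U$, then $\dim_{\mathrm{qA}}K=1+\dim_{\mathrm H}P_UK$.*

*The closure of the set of all such pairs $(\dim_{\mathrm H}K,\dim_{\mathrm{qA}}K)$ is*
$$\{(s,s):0\le s\le1\}\cup\{(s,t):1\le s\le t\le2\}.$$

### 1.2. The overlap exponent

The upper bound in Theorem A comes from computing the *overlap exponent*
$$\gamma(\Phi)=\limsup_{n\to\infty}\frac1n\log\max_{x\in\mathbb R^d}\#\{g\in\Lambda_n:|b_g-x|\le2^{-n}\}.$$
The equality $\gamma(\Phi)=0$ is Feng's asymptotically weak separation condition [6].

**Theorem C.** *If $\Phi$ is admissible, then*
$$\gamma(\Phi)=\sup\bigl(\delta(\Psi)-\dim W\bigr),$$
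*where the supremum is over affine subspaces $W$ and subsystems $\Psi$ preserving $W$. It suffices to take homogeneous $\Psi$.*

Let us compare these results with earlier work.

- For exponentially separated systems on the line, the condition $\gamma=0$ was characterized by Barral and Feng [2], using [19].
- In higher dimensions, Hochman [13] identified saturation along subspaces as a cause of dimension drop. Corso and Shmerkin [3] computed $L^q$ dimensions of homogeneous systems when saturation is absent. Here we have to allow saturation and locate it.
- The exact overlaps conjecture was recently proved in [14, 15]. It concerns typical points, and does not bound the overlaps at every point.
- For the Assouad dimension there is a dichotomy on the line [9], and García [11] gave a formula of a similar shape to Theorem A. His subspace is spanned by limiting directions of overlaps, with no control on their rate, and it can be larger than ours.

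We now outline the proofs. In §3 we maximize an entropy functional over random maps and over subspaces, and show that near-maximizers concentrate in very thin tubes. This is an entropy counterpart of the flattening theorems in [3, 19]. We prove it directly, using the multiscale method of [12, 13]. In §4 we turn thin tubes into exact subspaces, and then into invariant ones, which proves Theorem C.

In §5 we show that a heavy subspace of least dimension places translated copies of $K$ almost everywhere along its direction. This happens on a range of scales proportional to the depth of the copies, and Theorem A follows. As in [18], we split a sumset into a factor of full dimension and a factor treated by Fourier analysis. The frequency count is a version of the Erdős–Kahane argument [17].

### 1.3. Further research

Our proofs use algebraicity, and they do not settle the Fraser–Yu conjecture on the line for arbitrary parameters. They also leave the following questions open.

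**Question 1.2.** Does Theorem C hold for algebraic systems with arbitrary rotations? What replaces Theorem A when a single point is heavy?

**Question 1.3.** When $K$ is not uniform, what is $\dim_{\mathrm A}^\theta K$ for a fixed $\theta$?

## 2. Preliminaries

Throughout, $\Phi$ is admissible, and implicit constants may depend on $\Phi$.

### 2.1. Factorizations and branching functions

The linear parts generate a virtually abelian group. Hence *the maps in $\Lambda_n$ have only $n^{O(1)}$ distinct linear parts*.

For $N\ge1$ and $g\in\Lambda_N$ we fix maps $g_{k,l}\in\Lambda_{l-k}$, for integers $0\le k\le l\le N$, such that
$$g_{0,N}=g,\qquad g_{k,l}\,g_{l,m}=g_{k,m}.$$
To obtain them, choose a word representing $g$ and cut it for each $0<k<N$. If $\ell(g)\ge N$, cut after the shortest prefix with $\ell\ge k$. Otherwise, cut after the longest prefix with $\ell\le k$.

Let $s=\dim_{\mathrm H}K$. By [4], $N_r(K)=r^{-s+o(1)}$. For $x\in K$, the set $K\cap B(x,2^{-v})$ contains a copy of $K$ with ratio comparable to $2^{-v}$, and it is covered by $2^{\gamma(\Phi)v+o(v)}$ such copies. Thus the lower spectrum equals $s$, and
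$$\gamma(\Phi)=0\quad\Longrightarrow\quad\dim_{\mathrm{qA}}K=\dim_{\mathrm H}K.\tag{2.1}$$

### 2.2. Two arithmetic lemmas

An *$n$-difference* is a vector $b_g-b_h$ with $g,h\in\bigcup_{m\le n}\Lambda_m$. Let $\mathcal F_n$ be the finite family of subspaces spanned by $n$-differences. Write $\rho(V,V')=\|P_V-P_{V'}\|$.

**Lemma 2.1.** *There is an integer $C_1\ge1$ such that the following hold for all $n\ge1$.*

1. *Distinct members of $\mathcal F_n$ are at distance at least $2^{-C_1n}$.*
2. *Suppose that a set of $n$-differences lies within distance $\eta\le2^{-C_1n}$ of a subspace $V$. Then its span $V'$ has $\dim V'\le\dim V$. If equality holds, then $\rho(V,V')\le2^{C_1n}\eta$.*

*Proof.* A minor of a matrix of $n$-differences lies in a fixed number field. Its denominator and its conjugates are at most $2^{O(n)}$. By Liouville's inequality, a wedge product of $n$-differences therefore vanishes or has norm at least $2^{-O(n)}$.

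For (1), apply this to a basis of one subspace together with a generator of the other lying outside it. For (2), apply it to any $\dim V+1$ of the given vectors, and then apply Cramer's rule to a basis of $V'$. ∎

The second lemma limits the exact overlaps created by iterating a homogeneous system. Absolute values on a number field are normalized to extend the usual ones on $\mathbb Q$.

**Lemma 2.2.** *Let $\Sigma$ be a finite set of places of a number field $\Bbbk$, containing the archimedean ones. There is $C=C(\Bbbk,\Sigma,d)$ with the following property. Let $A=\operatorname{diag}(\alpha_1,\dots,\alpha_d)$ be invertible and let $D\subset\Bbbk^d$ be finite, both with $\Sigma$-integral entries. Suppose that $H\ge2$ and*
$$|b_i|_v\le H\max\{1,|\alpha_i|_v\}\qquad(b\in D,\ 1\le i\le d,\ v\in\Sigma).$$
*Then $\#(D+AD+\dots+A^{q-1}D)\ge(H^{-C}\#D)^q$ for all $q$.*

*Proof.* It suffices to show that $\sum_{t=1}^qA^{t-1}x_t=0$ has at most $H^{Cq}$ solutions with $x_t\in D-D$. Given a solution, put
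$$y_k=\sum_{t>k}A^{t-k-1}x_t=-\sum_{t\le k}A^{t-k-1}x_t.$$
These vectors are $\Sigma$-integral, $y_q=0$, and $x_k=y_{k-1}-Ay_k$.

Suppose $y_k$ is given. If $|\alpha_i|_v\le2$, the $i$th coordinate of $y_{k-1}$ is within $4H$ of that of $Ay_k$ at the place $v$. If $|\alpha_i|_v>2$, the second formula shows that it has size at most $4H$. The $\Sigma$-integers form a lattice in $\prod_{v\in\Sigma}\Bbbk_v$, so there are at most $H^C$ choices for $y_{k-1}$. ∎

## 3. Entropy and concentration in tubes

### 3.1. An entropy functional

All random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information. For a random vector $X$, put $[X]_t=\lfloor2^tX\rfloor$ and $H_t(X)=H([X]_t)$.

We use some standard facts. The quantity $H_t(X)$ changes by $O(1)$ under a translation, or under a perturbation of mean length $O(2^{-t})$. Also, $H_{t+n}(A_gX)=H_t(X)+O(1)$ for $g\in\Lambda_n$. Finally, let $Y^*$ be a sum of $k$ independent copies of $Y$, and let $Z$ be independent of $Y$ and $Y^*$. The Kaimanovich–Vershik inequality [12, §4] states that
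$$H_t(Z+Y^*)-H_t(Z)\le k\bigl(H_t(Z+Y)-H_t(Z)\bigr)+O(k).\tag{3.1}$$

Fix $0<a<1$. For a subspace $V$, a random map $h\in\Lambda_n$ and a random vector $Y\in V^\perp$, define
$$E_n(h,V;Y)=H(h)-aH_n(Y+P_Vb_h)-an\dim V.$$
We omit $Y$ when it is zero. Conditional versions are defined by averaging. Since $[P_Vb_h]_n$ is a function of $h$, every random variable $\mathcal G$ satisfies
$$(1-a)I(h;\mathcal G)\le E_n(h,V)-E_n(h,V\mid\mathcal G)\le H(\mathcal G).\tag{3.2}$$

**Lemma 3.1.** *Let $h=h_1\cdots h_q$ be random, with $h_i\in\Lambda_{n_i}$ and $h_1\cdots h_i\in\Lambda_{t_i}$, where $t_i=n_1+\dots+n_i$. Let $Y\in V^\perp$ be random. Suppose that $\mathcal G_i$ determines $h_{<i}=(h_1,\dots,h_{i-1})$ and a point $y_i\in V^\perp$ with $\mathbb E(|Y-y_i|\mid\mathcal G_i)=O(2^{-t_{i-1}})$. Let $A_i$ be the linear part of $h_1\cdots h_{i-1}$, and put $V_i=A_i^{-1}V$ and $Y_i=A_i^{-1}(Y-y_i)$. Then*
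$$H_{t_q}(Y+P_Vb_h)\ge H_0(Y)+\sum_{i=1}^qH_{n_i}(Y_i+P_{V_i}b_{h_i}\mid\mathcal G_i)-O(q).$$

*Proof.* Let $X=Y+P_Vb_h$, so that $H_0(X)=H_0(Y)+O(1)$. Conditioning reduces conditional entropy, so
$$H_{t_i}(X)-H_{t_{i-1}}(X)\ge H_{t_i}(X\mid\mathcal G_i)-H_{t_{i-1}}(X\mid\mathcal G_i).$$
The last term is $O(1)$. Given $\mathcal G_i$, the vector $X$ is a translate of $A_i(Y_i+P_{V_i}b_{h_i})+O(2^{-t_i})$. Now sum over $i$. ∎

Taking $Y=0$ gives
$$E_{t_q}(h,V)\le\sum_{i=1}^qE_{n_i}(h_i,V_i\mid h_{<i})+O(q).\tag{3.3}$$
Let $e_j(n)$ be the supremum of $E_n(h,V)$ over all $h$ and all $V$ of dimension $j$. By (3.3), the limit $p_j=\lim e_j(n)/n$ exists.

Removing one dimension from $V$ increases $H_n(P_Vb_h)$ by at most $n+O(1)$, so $p_0\ge\dots\ge p_d$. Taking $h$ uniform among the maps counted in the definition of $\gamma$ gives $p_0\ge\gamma(\Phi)$.

For the rest of §§3–4, put $p=p_0$ and **let $j$ be the largest index with $p_j=p$**.

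### 3.2. Flattening

The choice of $j$ ensures that an independent perturbation of positive entropy lowers the functional.

**Lemma 3.2.** *For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for all large $M$. Let $\dim V=j$, and let $h\in\Lambda_M$ and $Y\in V^\perp$ be independent, with $|Y|=O(1)$ and $H_M(Y)\ge\varepsilon M$. Then*
$$E_M(h,V;Y)\le(p-\eta)M.$$

*Proof.* The statement is vacuous if $j=d$, so let $\sigma=p-p_{j+1}>0$. We choose large integers $r,L,k$ in this order, independently of $M$.

For $0\le t<M$, let $Y'$ be a conditionally independent copy of $Y$ given $[Y]_t$. Call $t$ *active* if
$$\mathbb P(|Y-Y'|\ge2^{-t-r})\ge1/r.$$
The increment $H_{t+r}(Y)-H_t(Y)=H([Y]_{t+r}\mid Y')$ is always at most $dr$. If $t$ is not active, it is at most $1+d\log3+d$. The sum of these increments is at least $r(\varepsilon M-O(r))$. Thus, for large $r$ and $M$, there are at least $\varepsilon M/(2d)$ active scales.

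Cut $[0,M]$ along a residue class modulo $L$, chosen so that at least $\varepsilon M/(3dL)$ blocks $[t-L,t]$ have $t$ active. Factorize $h$ accordingly. Let $Y^*$ be a sum of $k$ independent copies of $Y$, independent of $h$. We apply Lemma 3.1 to $Y^*$, with $\mathcal G_i$ consisting of $h_{<i}$ and some data independent of $h$. This gives
$$E_M(h,V;Y^*)\le\sum_i\bigl(E_{n_i}(h_i,V_i;Y^*_i\mid\mathcal G_i)+O(1)\bigr).$$
On blocks which are inactive or incomplete, we reveal $Y^*$ entirely. An inactive complete block then contributes at most $e_j(L)+O(1)$, and the incomplete blocks contribute $O(L)$.

On an active block, we first reveal the unordered pair $\{Y,Y'\}$ for each summand. Then $Y^*$ is a translate of $\sum_{l\le k}\pm w_l$, with independent fair signs and $|w_l|\le\sqrt d\,2^{-t}$. If $k$ is large, then with probability at least $1/2$ some $4^L$ of the $w_l$ lie within $4^{-L}2^{-t}$ of a single vector of $V^\perp$ of length at least $2^{-t-r-1}$. In this case reveal all the other signs. Otherwise reveal every sign.

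In the first case, $Y_i^*=\zeta w+O(2^{-L})$, where $\zeta$ is a sum of $4^L$ fair signs, $w\in V_i^\perp$, and $2^{-L-r}\lesssim|w|\lesssim2^{-L}$. Hence $\mathbb E|Y_i^*|=O(1)$, as Lemma 3.1 requires, and $H_L(\zeta w)\ge L-r-O(1)$. With $V'=V_i+\mathbb Rw$, independence gives
$$H_L(\zeta w+P_{V_i}b_{h_i})\ge H_L(P_{V'}b_{h_i})+L-r-O(1).$$
So in this case the block contributes at most $e_{j+1}(L)+r+O(1)$.

Summing, and taking $L$ and then $M$ large, we obtain
$$E_M(h,V;Y^*)\le\Bigl(p-\frac{\varepsilon\sigma}{7d}\Bigr)M.$$
By (3.1),
$$E_M(h,V;Y)\le\Bigl(1-\frac1k\Bigr)e_j(M)+\frac1kE_M(h,V;Y^*)+O(1).$$
The lemma follows with $\eta=\varepsilon\sigma/(8dk)$. ∎

### 3.3. Concentration of near-maximizers

**Proposition 3.3.** *For every $\varepsilon>0$ and $Q\in\mathbb N$ there is $\eta>0$ such that the following holds for all large $n$. Let $\dim V=j$. Let $g\in\Lambda_n$ and $h\in\Lambda_{Qn}$ be random, with $A_g$ constant and $gh\in\Lambda_{(Q+1)n}$. If*
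$$E_{(Q+1)n}(gh,V)\ge(p-\eta)(Q+1)n,\tag{3.4}$$
*then*
$$E_n(g,V)\ge(p-\varepsilon)n\quad\text{and}\quad H_{(Q+1)n}(P_Vb_g)\le H_n(P_Vb_g)+\varepsilon n.$$

*Proof.* It suffices to consider a sequence of examples with $n\to\infty$ and $\eta\to0$, and to prove both conclusions with error $o(n)$. Put $N=Qn$, $V'=A_g^{-1}V$ and $Y=A_g^{-1}P_Vb_g$. By (3.2) and (3.3),
$$E_{n+N}(gh,V)\le E_n(g,V)+E_N(h,V')-(1-a)I(g;h)+O(1).$$
This gives the first conclusion, and also $I(g;h)=o(n)$.

Fix $\varepsilon'>0$, let $\eta'$ be given by Lemma 3.2, and fix a large $M$. Factorize $h$ into blocks $h_i$ of length $M$; an incomplete last block costs only $O(M)$ below. Put $\mathcal G_i=(h_{<i},[Y]_{(i-1)M})$. Since $Y$ is a function of $g$, we have $H(gh)\le H(g)+\sum_iH(h_i\mid\mathcal G_i)$. Applying Lemma 3.1 to $h$, $V'$ and $Y$, we get
$$pN-o(n)\le\sum_iE_M(h_i,V_i;Y_i\mid\mathcal G_i)+O(N/M).\tag{3.5}$$
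Moving $Y_i$ by $O(2^{-M})$ within $V_i^\perp$, we may assume that it is determined by $\mathcal G_i$ and $[Y]_{iM}$.

By the chain rule,
$$I(h_i;[Y]_{iM}\mid\mathcal G_i)\le I(h_{\le i};[Y]_{iM})-I(h_{<i};[Y]_{(i-1)M}).$$
Therefore $\sum_iI(h_i;Y_i\mid\mathcal G_i)\le I(g;h)=o(n)$. Given $\mathcal G_i$, the number of values of $(h_i,Y_i)$ is bounded in terms of $M$. By Pinsker's inequality and continuity of entropy, making $h_i$ and $Y_i$ conditionally independent changes the sum in (3.5) by $o(n)$.

After this change, the value on every atom of $\mathcal G_i$ is at most $e_j(M)+O(1)$. It is at most $(p-\eta')M$ on atoms where $H_M(Y_i)\ge\varepsilon'M$. Since $\eta'$ does not depend on $M$, (3.5) shows that the probability of these atoms, averaged over $i$, is at most $\varepsilon'$ once $M$ and then $n$ are large. Hence
$$H_N(Y)-H_0(Y)\le I(g;h)+\sum_iH([Y]_{iM}\mid\mathcal G_i)\le o(n)+O(\varepsilon'+1/M)N.$$
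As $\varepsilon'$ is arbitrary, the second conclusion follows. ∎

## 4. The formula for the overlap exponent

In this section we prove Theorem C. One inequality is immediate. If $\Psi$ preserves $W$, the translation parts of its compositions with ratio about $2^{-n}$ lie within $O(2^{-n})$ of a bounded part of $W$. By pigeonholing, $\gamma(\Phi)\ge\delta(\Psi)-\dim W$.

For the converse, fix $0<\varepsilon<1/10$, choose $a$ with $2d(1-a)<\varepsilon$, and put $Q=10C_1$. Let $\eta$ be given by Proposition 3.3.

### 4.1. From tubes to subspaces

**Lemma 4.1.** *Let $n$ be large and let $g,h,V$ satisfy the hypotheses of Proposition 3.3. Then there is a set $R$ of values of $g$ such that $\log\#R\ge(p+j-3\varepsilon)n$, and the differences of its translation parts span a $j$-dimensional subspace $U\in\mathcal F_n$ with $\rho(U,V)\le2^{-9C_1n}$.*

*Proof.* By Proposition 3.3,
$$H\bigl(g\mid[P_Vb_g]_{(Q+1)n}\bigr)\ge E_n(g,V)+ajn-(1-a)H_n(P_Vb_g)-\varepsilon n\ge(p+j-3\varepsilon)n.$$
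So there is a set $R$ of the required size on which $[P_Vb_g]_{(Q+1)n}$ is constant. By Lemma 2.1, the span $U$ has dimension $j'\le j$.

If $j'<j$, the uniform distribution on $R$ and the subspace $U$ give $e_{j'}(n)\ge(p+1-3\varepsilon)n$. This is impossible for large $n$. Thus $j'=j$, and Lemma 2.1 gives the distance bound. ∎

### 4.2. From subspaces to invariant subspaces

Fix a large $n_0$, and let $N$ be $n_0$ times a large power of 2. We call the multiples of $n_0$ in $[0,N]$ *grid points*.

Choose $V$ of dimension $j$ and a random $g\in\Lambda_N$ with $E_N(g,V)\ge(p-\eta/100)N$. The linear parts of the blocks $g_{k,k+n_0}$ have total entropy $O(N\log n_0/n_0)$. By (3.2), we may condition on them and assume that
$$E_N(g,V)\ge(p-\eta/50)N$$
and that the linear part $A_k$ of $g_{0,k}$ is constant at each grid point. Put $V_k=A_k^{-1}V$.

Call a grid point $k<N$ *regular* if
$$E_{l-k}(g_{k,l},V_k)\ge(p-\eta)(l-k)\quad\text{for all grid points }l>k.$$

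**Lemma 4.2.** *At most $3N/(100n_0)$ grid points $k<N$ are not regular. For each regular $k\le N/2$ there is $U_k\in\mathcal F_{n_0}$ such that Lemma 4.1, applied to $g_{k,k+n}$, gives $U=U_k$ for every positive grid point $n\le N/(2Q+2)$. In particular, $\rho(U_k,V_k)\to0$ as $N\to\infty$, uniformly in $k$.*

*Proof.* Partition $[0,N]$ from left to right. From a regular point take a step of length $n_0$. From any other point, take an interval witnessing that it is not regular. Let $N'$ be the total length of the latter intervals. For large $n_0$, (3.2) and (3.3) give
$$(p-\eta/50)N\le(p+\eta/100)N-\eta N'.$$
So $N'\le3N/100$, which proves the first claim.

If $k$ is regular, then $g_{k,k+n}$ and $g_{k+n,k+(Q+1)n}$ satisfy (3.4) with the subspace $V_k$. The subspaces obtained for $n$ and $n+n_0$ belong to $\mathcal F_{2n}$, and both are within $2^{-9C_1n}$ of $V_k$. By Lemma 2.1 they coincide. ∎

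We will find two regular points with the same subspace $U_k$. To apply Lemma 2.2, we also need to control the linear parts between them.

Let $G_0$ be an abelian normal subgroup of finite index in the group generated by the linear parts. Write $A_k=B_kT_k$, with $B_k\in G_0$ and $T_k$ in a fixed set of coset representatives. Diagonalize $G_0$ over a number field $\Bbbk$ containing the coefficients of $\Phi$. Choose $\Sigma$ so that, in these coordinates, $A_f^{\pm1}$ and $b_f$ are $\Sigma$-integral for all $f\in\Phi$. Set
$$\varphi(k)=\bigl(\log|(B_k)_{ii}|_v\bigr)_{1\le i\le d,\ v\in\Sigma}.$$
The Lipschitz constant of $\varphi$ is bounded independently of $N$.

**Lemma 4.3.** *Given $\tau>0$ and $n_*$, there is $n^*$ such that the following holds for all large $N$. There are regular points $k<l\le N/2$ with $U_k=U_l$, $T_k=T_l$ and $n_*\le l-k\le n^*$, such that in each coordinate*
$$\varphi(m)\le\max\{\varphi(k),\varphi(l)\}+\tau(l-k)\qquad(k\le m\le l).\tag{4.1}$$

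*Proof.* Let $Z$ be the number of possible labels $(U_k,T_k)$, which does not depend on $N$. Partition $[0,N/2]$ into intervals of length $2^in_0$, and average the squared norm of the slope of $\varphi$ over them. These averages are bounded and decrease with $i$. By orthogonality, their differences are the mean square differences of the corresponding slopes.

It follows that there is a length $L=2^in_0\ge8Z(n_*+n_0)$, bounded independently of $N$, such that $\varphi$ is within $\tau L/(8Z)$ of an affine function on at least half of the intervals. In one of these intervals at least half of the grid points are regular. Two of them have the same label and are at least $L/(4Z)$ apart. They satisfy (4.1). ∎

*Proof of Theorem C.* Take $k,l$ from Lemma 4.3. Put $n=l-k$, $U=U_k$ and $A=A_k^{-1}A_l$. Since $V_l=A^{-1}V_k$, Lemma 4.2 shows that $\rho(A^{-1}U,U)\to0$ as $N\to\infty$. The pair $(A,U)$ ranges over a finite set independent of $N$. So $AU=U$ for large $N$.

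Let $R$ be the set given by Lemma 4.1 for $g_{k,l}$. Its maps have linear part $A$ and induce one and the same contraction of $\mathbb R^d/U$. They therefore preserve a translate $W$ of $U$.

It remains to estimate $\delta(R)$. Each translation part $b$ in $R$ satisfies
$$T_kb=\sum_mB_k^{-1}B_mw_m,$$
where $m$ runs over the grid points in $[k,l)$ and the $w_m$ lie in a finite set depending only on $n_0$. Also, $T_kAT_k^{-1}=B_k^{-1}B_l$. By (4.1), Lemma 2.2 applies to this diagonal matrix and the vectors $T_kb$, with $H=O_{n_0}(n2^{\tau n})$. Its constant $C$ depends only on $\Phi$. For small $\tau$ and large $n_*$, we obtain
$$\delta(R)\ge\frac{\log\#R-\varepsilon n}{n+c_0}\ge\gamma(\Phi)+\dim W-5\varepsilon.$$
Since $\varepsilon$ was arbitrary, the proof is complete. ∎

## 5. Heavy subspaces and the quasi-Assouad dimension

### 5.1. Reduction to a homogeneous system

Let $W$ be a heavy subspace of least dimension. From now on $j=\dim W$, and $U$ is the direction of $W$.

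The affine hull of the attractor of a subsystem witnessing heaviness is also heavy, so it equals $W$. In particular, $W$ is defined over the algebraic numbers. A map is determined by its linear part and its restriction to $W$. Hence restriction to $W$ preserves growth exponents, and $j\ge1$.

Apply Theorem C to the restricted subsystem. It has no proper heavy subspace, so we obtain a homogeneous system
$$\Psi=\{x\mapsto Ax+b:b\in D\}\quad\text{on }W\cong\mathbb R^j,\qquad\delta:=\delta(\Psi)>j.$$
We choose algebraic coordinates with $0\in D$.

Let $D_n=D+AD+\dots+A^{n-1}D$. Since $A$ is algebraic, the rational span $\mathcal M$ of all the $D_n$ is spanned by some $D_{q_0}$. For a large fixed $q$, put $B=A^q$ and $\lambda=\|B\|^{-1}$, and define
$$X_n=\sum_{i<n}B^iA^{q_0}D_{q-q_0},\qquad Y_n=\sum_{i<n}B^iD_{q_0},\qquad Z_n=X_n+Y_n=D_{qn}.$$
We use the notation
$$|X|_t=N_{\lambda^{-t}}(X),\qquad\langle X\rangle_{t,m}=\sup_x|X\cap B(x,\lambda^{-t})|_{t+m}.$$
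For bounded sets $X$ and $Y$, we have
$$|X|_{t+m}\le|X|_t\langle X\rangle_{t,m},\qquad|X+Y|_{t+m}\gtrsim|X|_t\langle Y\rangle_{t,m}.\tag{5.1}$$

The sets $X_n$ are the translation parts of the $n$-fold compositions of a subsystem $\Psi'$ of $\Psi$. Since $\#X_n\ge\#Z_n/(\#D)^{q_0n}$, we have $\delta(\Psi')>j$ for large $q$. By Theorem C and the minimality of $W$, $\gamma(\Psi')=\delta(\Psi')-j$. Therefore
$$|X_n|_n=\lambda^{jn-o(n)}.\tag{5.2}$$
In particular, $\dim_{\mathrm H}(K\cap W)=j$, and $\mathcal M$ spans $\mathbb R^j$ over $\mathbb R$.

Our goal is to show that $Z_n$ remains almost full-dimensional, somewhere, for a proportional number of scales beyond $\lambda^{-n}$. We first prove this for the $k$-fold sumsets $kY_n$.

### 5.2. Iterated sumsets

Fix a rational basis $v_1,\dots,v_r\in D_{q_0}$ of $\mathcal M$.

**Lemma 5.1.** *There are $c,\eta\in(0,1)$ such that the following holds for large $n$. If $|\xi|\le\lambda^{(1+c)n}$ and $\operatorname{dist}(\xi\cdot B^iv_l,\mathbb Z)\le\eta$ for all $l$ and all $0\le i<n$, then $|\xi|=O(1)$.*

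*Proof.* The map $J\xi=(\xi\cdot v_l)_l$ embeds $\mathbb R^j$ in $\mathbb R^r$; call its image $\Xi$. Define a rational matrix $T$ by $Bv_i=\sum_lT_{il}v_l$, so that $JB^{\mathsf T}=TJ$. The minimal polynomial of $B$ over $\mathbb Q$ annihilates $T$. This polynomial is squarefree, and each of its irreducible factors has a root of modulus $\lambda^{-1}$. In particular, $T$ is diagonalizable.

Let $z_i\in\mathbb Z^r$ be nearest to $T^iJ\xi$. The vector $z_{i+1}-Tz_i$ has bounded denominator and size $O(\eta)$, so it vanishes if $\eta$ is small. If $z_0=0$ we are done. Otherwise $z=z_{n-1}$ is a non-zero integer vector of size $O(\lambda^{cn})$. For $0\le i<n$, the vector $T^{-i}z$ is integral and within $O(1)$ of $\Xi$. We derive a contradiction.

Consider the components of $z$ in the expanding eigenspaces of $T^{-1}$ on the complexification of $\mathbb R^r/\Xi$. They are $O(\kappa^{-n})$ for a fixed $\kappa>1$. They are also fixed algebraic linear forms in $z$, so each is zero or $\gtrsim|z|^{-O(1)}$. For small $c$ and large $n$, they vanish. The same argument applies to the expanding eigenspaces of $T^{-1}$ on $\overline{\mathbb Q}_p^{\,r}$, for each prime $p$ dividing a denominator of $T^{-1}$. Hence the whole orbit $(T^{-i}z)_{i\ge0}$ has bounded denominators and stays at bounded distance from $\Xi$.

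This orbit generates a lattice $\mathcal L$ in its real span $F$, and $T^{-1}\mathcal L\subset\mathcal L$. We have an invariant splitting $F=\Xi_0\oplus F'$, where $\Xi_0=F\cap\Xi$ and the powers of $T^{-1}$ are bounded on $F'$. Since $F$ is rational, $T^{-1}$ has an eigenvalue of modulus $\lambda$ on $F$. So $j_0=\dim\Xi_0\ge1$.

For $x=\sum x_lv_l\in\mathcal M$ and $w\in\mathbb R^r$, write $[x,w]=\sum x_lw_l$. Then $[Bx,w]=[x,Tw]$ and $[x,J\xi']=x\cdot\xi'$. To $x=\sum_{i<m}B^ib_i\in Z_m$, with $b_i\in D_q$, associate the functional
$$w\mapsto[x,T^{-m}w]=\sum_{i<m}[b_i,T^{i-m}w]\qquad(w\in F).$$
Its values on $\mathcal L$ have bounded denominators. Its norm is $O(\lambda^m)$ on $\Xi_0$ and $O(m)$ on $F'$. So there are $O(m^r\lambda^{j_0m})$ such functionals. The functional determines $x$ modulo the $B$-invariant subspace $U_0=(J^{-1}\Xi_0)^\perp$, which has dimension $j-j_0$.

Consequently, some translate of $U_0$ contains $\lambda^{(\delta-j_0)m-o(m)}$ points $b\in Z_m$. The corresponding maps $x\mapsto B^mx+b$ preserve a common translate of $U_0$. After diagonalizing $B$, Lemma 2.2 applies to them with $H=O(m)$. Their growth exponent is thus at least $\delta-j_0-o(1)$, which exceeds $j-j_0$ for large $m$. This gives a heavy subspace of dimension less than $j$, a contradiction. ∎

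**Lemma 5.2.** *Let $C_2=\lceil3/c\rceil+1$. For every $\varepsilon>0$ there is $k$ such that, for all large $m$ and all $n\ge m$,*
$$\langle kY_{C_2n}\rangle_{C_2n+n,\,m}\ge\lambda^{(j-\varepsilon)m}.$$

*Proof.* Put $N=\lceil3/c\rceil n$ and $\varepsilon'=\varepsilon/(2C_2)$. Let $\mu$ be the law of $\sum_{i<N}B^ib_i$, where the $b_i$ are independent and uniform on $D_{q_0}$.

Call $i<N$ *bad* for $\xi$ if $\operatorname{dist}(\xi\cdot B^iv_l,\mathbb Z)>\eta/2$ for some $l$. Since $0$ and $v_l$ belong to $D_{q_0}$, each bad index contributes a factor at most $1-\eta'$ to $|\widehat\mu(\xi)|$, for a fixed $\eta'>0$.

Consider the frequencies $|\xi|\le\lambda^{(1+c)N}/2$ with at most $\tau N$ bad indices. Classify them by their set of bad indices, and by the values of $\xi\cdot B^iv_l$ modulo 1 at those indices, to precision $\eta$. For small $\tau$ there are at most $\lambda^{\varepsilon'N}$ classes. By Lemma 5.1, applied to differences, each class has diameter $O(1)$. For large $k$, all the other frequencies in this ball have $|\widehat\mu|^{2k}\le\lambda^{-2jN}$. Hence
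$$\int_{|\xi|\le\lambda^{(1+c)N}/2}|\widehat\mu(\xi)|^{2k}\,d\xi\lesssim\lambda^{\varepsilon'N}.$$
By Plancherel's theorem and the Cauchy–Schwarz inequality, $|kY_N|_t\gtrsim\lambda^{jt-\varepsilon'N}$ for $0\le t\le N+3n$. Trivially, $|kY_N|_t\lesssim_k\lambda^{jt}$.

Apply (5.1) on $\lceil n/m\rceil$ consecutive intervals of length $m$, starting at $N+n$. We find an integer $t\in[N+n,N+2n]$ with $\langle kY_N\rangle_{t,m}\ge\lambda^{(j-\varepsilon)m}$. Finally, $i=C_2n+n-t$ lies in $[0,n]$, so $B^iY_N\subset Y_{C_2n}$. This proves the lemma. ∎

### 5.3. Translated copies of the attractor

We say that a finite set $T\subset\mathbb R^d$ is *available through $g\in S$* if the map $x\mapsto g(x+t)$ belongs to $S$ for each $t\in T$. We call $\ell(g)$ the *depth*. In this case $g(K+T)\subset K$.

Subsets of $T$, and the sets $T-t$ for $t\in T$, are available at the same depth. If $T$ and $T'$ are available through $g$ and $g'$ respectively, then
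$$A_{g'}^{-1}T+T'\text{ is available through }gg'.\tag{5.3}$$

We use Plünnecke's inequality [20, §6.5] to pass from $kY_n$ back to $Z_n$. It states that if $X,Y$ are finite non-empty subsets of an abelian group with $\#(X+Y)\le\kappa\#X$, then for each $k$ some non-empty $X'\subset X$ has $\#(X'+kY)\le\kappa^k\#X'$. Rounding to a grid gives the same statement for covering numbers, up to a factor $O_k(1)$.

**Proposition 5.3.** *For every $\varepsilon>0$ there is $C$ such that, for all large $m$, some $T\subset U\cap B(0,2)$ with $N_{2^{-m}}(T)\ge2^{(j-\varepsilon)m}$ is available at depth at most $Cm$.*

*Proof.* It suffices to prove this with $\lambda$ in place of 2 as the base of the scales, and with $3\varepsilon$ in place of $\varepsilon$. Take $k$ from Lemma 5.2, and put
$$F(n)=\log_\lambda|Z_n|_{n+m}-jn.$$
By (5.2), $-o(n)\le F(n)\le jm+O(1)$. Telescoping along the sequence $(C_2+1)^im$, we find $m\le n\le O_\varepsilon(m)$ such that, with $n'=C_2n$ and $N=n+n'$,
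$$F(N)-F(n)\le\varepsilon m/k.$$

Let $X=X_{n'}+B^{n'}Z_n$. Then $X\subset X+Y_{n'}=Z_N$. By (5.1) and (5.2),
$$|X|_{N+m}\ge\lambda^{jN+F(n)-o(m)},\quad\text{so}\quad|X+Y_{n'}|_{N+m}\le\lambda^{\varepsilon m/k+o(m)}|X|_{N+m}.$$
Let $X'\subset X$ be given by Plünnecke's inequality. Using (5.1) twice,
$$|X'|_N\langle kY_{n'}\rangle_{N,m}\lesssim|X'+kY_{n'}|_{N+m}\le\lambda^{\varepsilon m+o(m)}|X'|_N\langle Z_N\rangle_{N,m}.$$
Lemma 5.2 now gives $\langle Z_N\rangle_{N,m}\ge\lambda^{(j-2\varepsilon-o(1))m}$.

Each $z\in Z_N$ in the corresponding ball comes from a map $g_z\in S$ which restricts to $x\mapsto B^Nx+z$ on $W$. Losing a polynomial factor, we keep only maps with one linear part. If $g_{z_0}$ is one of them, then
$$g_z(x)=g_{z_0}\bigl(x+B^{-N}(z-z_0)\bigr).$$
The vectors $B^{-N}(z-z_0)$ form the required set. ∎

Let $V$ be the smallest $\Gamma$-invariant subspace containing $U$.

**Lemma 5.4.** *For every $\varepsilon>0$ there is $C$ such that, for all large $m$, some $T\subset V\cap B(0,C)$ with $N_{2^{-m}}(T)\ge2^{(\dim V-\varepsilon)m}$ is available at depth at most $Cm$.*

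*Proof.* Choose finitely many lines $L_l$ spanning $V$, each contained in $A_h^{-1}U$ for some $h\in S$. Apply Proposition 5.3, compose with $h$ using (5.3), and pigeonhole among tubes parallel to $L_l$. For each $l$ and $\varepsilon$, this gives a bounded subset of $V$ which is available at depth $O_\varepsilon(m)$, lies within $O(2^{-m})$ of $L_l$, and has $2^{-m}$-covering number at least $2^{(1-\varepsilon)m}$.

We prove by induction on $i\le\dim V$ that, for each $\varepsilon$, there is a bounded set $T'\subset V$ which is available at depth $O_\varepsilon(m)$, lies within $O(2^{-m})$ of an $i$-dimensional subspace $U'\subset V$, and has covering number at least $2^{(i-\varepsilon)m}$. The subspace $U'$ may depend on $m$. The case $i=0$ is trivial.

Suppose that $i<\dim V$ and that $T'$ is available through $g'$. Put $n=\lceil\ell(g')\rceil$. By compactness, one of the lines $A_{g'}^{-1}L_l$ makes an angle $\gtrsim1$ with $U'$. Take the set for $L_l$ at precision $2^{-n-m}$, with error exponent so small that the total loss is at most $2^{\varepsilon m}$. Restrict it to a suitable ball of radius $2^{-n}$ and translate it to the origin.

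The resulting set $T$ has $N_{2^{-n-m}}(T)\gtrsim2^{(1-\varepsilon)m}$. By (5.3) and transversality, $A_{g'}^{-1}T+T'$ satisfies the claim for $i+1$, with $3\varepsilon$ in place of $\varepsilon$. ∎

### 5.4. Proof of the dimension formula

*Proof of Theorem A.* If there is no heavy subspace, then $\gamma(\Phi)=0$ by Theorem C, and (2.1) applies.

Otherwise, let $V\ne\{0\}$ be as in Lemma 5.4. It is spanned by algebraic vectors, so $\Phi/V$ is admissible. By induction on $d$, it suffices to prove that
$$\dim_{\mathrm{qA}}K=\dim V+\dim_{\mathrm{qA}}P_VK.\tag{5.4}$$
The upper bound holds because $K$ lies in the product of $P_VK$ and a ball in $V$.

For the lower bound, fix $\varepsilon>0$ and let $0\le v\le u$ with $u$ large. Apply Lemma 5.4 with $m=\lceil u\rceil$. We obtain a set $T$ available through some $g$ of depth $n=O_\varepsilon(u)$.

Choose $\gtrsim2^{\beta_{P_VK}(u,v)}$ points of $K$ whose projections are $2^{-u}$-separated and lie in one ball of radius $2^{-v}$. Add to them a maximal $2^{-u}$-separated subset of $T$. Since $T\subset V$, all the sums are $2^{-u}$-separated. They lie in $O_\varepsilon(2^{v\dim V})$ balls of radius $2^{-v}$, and $g$ maps them into $K$. Therefore
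$$\beta_K(n+u,n+v)\ge\beta_{P_VK}(u,v)+(u-v)\dim V-\varepsilon u-O_\varepsilon(1).$$
Since $n=O_\varepsilon(u)$, the left side is at most $(u-v)\dim_{\mathrm{qA}}K+o(u)$. Letting $\varepsilon\to0$ proves (5.4). ∎

*Proof of Corollary B.* Recall from (5.2) that $K$ meets a heavy subspace of least dimension in a set of full dimension. If there is no heavy line, then either there is no heavy subspace or $\dim_{\mathrm H}K=2$. This proves (1). The same reasoning shows that algebraic self-similar subsets of the line are uniform.

Now let $W$ be a heavy line with direction $U$. If $U$ is invariant, then (2) follows from (5.4). If not, Theorem A gives $\dim_{\mathrm{qA}}K=2$. In this case some $f\in\Phi$ maps $K\cap W$ into a line not parallel to $U$, so $\dim_{\mathrm H}P_UK=1$, and (2) holds again.

A heavy line forces $\dim_{\mathrm H}K\ge1$, so every pair lies in the stated set. Systems satisfying the open set condition give a dense subset of the diagonal.

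Finally, let $1\le s\le t\le2$ and let $q$ be a large odd integer. Put $M=\lfloor(q/2)^{t-1}\rfloor$ and $N=\lfloor(q/2)^{s-t+1}\rfloor$. Consider the maps $x\mapsto\frac2qx+b$, where
$$b\in\bigl(\{0,\dots,M-1\}\times\{0,\dots,N-1\}\bigr)\cup\bigl(\{0\}\times\{0,\dots,q-1\}\bigr).$$
The first family satisfies the open set condition, so
$$\frac{\log MN}{\log(q/2)}\le\dim_{\mathrm H}K\le\frac{\log(MN+q)}{\log(q/2)}.$$
The second family preserves the vertical axis. It has no exact overlaps: the integer $\sum_{i<n}b_i2^iq^{n-1-i}$ determines $b_{n-1}$ modulo $q$, and then the other digits by induction. Its growth exponent is therefore $\log q/\log(q/2)>1$, and the axis is heavy. By (2),
$$\dim_{\mathrm{qA}}K=1+\frac{\log M}{\log(q/2)}.$$
As $q\to\infty$, the pair of dimensions converges to $(s,t)$. ∎
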